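\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Optimizing the fundamental Laplace eigenvalues \\ on polyhedra with many faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, asymptotically, the three-dimensional versions of the polygonal Szeg\H{o}--Weinberger and P\'olya--Szeg\H{o} problems. Among convex polyhedra of given volume with at most $N$ faces, the largest first nonzero Neumann eigenvalue and the smallest first Dirichlet eigenvalue differ from those of the ball by $(c+o(1))N^{-3/2}$. We find both constants, and show that all but $o(N)$ faces of an optimal polyhedron are nearly congruent, nearly regular hexagons. When the number of vertices is prescribed, equilateral triangles replace the hexagons. Both eigenvalues reduce to the $H^{1/2}$ energy of the radial function. We bound this nonlocal energy sharply by transplanting a divergence-free field from the regular tiling to the barycentric subdivision of each face.
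\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

P\'olya and Szeg\H{o}~\cite{PS} asked whether the regular $N$-gon has the smallest first Laplace--Dirichlet eigenvalue $\lambda_1$ among $N$-gons of the same area. This was recently proved for convex polygons with many sides by Cheng, Gui, Hu and Li~\cite{CGHL}, and in general by Wang~\cite{WangD} and Li~\cite{Li}. The regular $N$-gon also has the largest first nonzero Laplace--Neumann eigenvalue $\mu_1$. This is due to Laugesen and Siudeja~\cite{LS} for triangles, to Endo and Osting~\cite{EO} for convex quadrilaterals, and to Luo and Xie~\cite{LX} and Wang~\cite{WangN} for all $N$.

Much less is known in space. Osting and Viator~\cite{OV} proved local optimality of the cube. For general $N$ there is no regular candidate, and the computations of D\'iaz-Avalos and Laurain~\cite{DL} produce a variety of nonregular shapes. As far as we know, neither the optimal values nor the shape of the faces has been determined for large $N$. We show that the honeycomb takes over the role of the regular polygon.

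Let $B\subset\R^3$ be the unit ball, let $\mu_*:=\mu_1(B)\approx4.333$, and write $\bar\mu(K):=|K|^{2/3}\mu_1(K)$ and $\bar\lambda(K):=|K|^{2/3}\lambda_1(K)$. Define
\begin{equation}\label{e:kappa}
S:=\sum_{\substack{i,j\ge1\\ i\equiv j\not\equiv0\ (\mathrm{mod}\ 3)}}\frac{\sqrt{i^2+ij+j^2}}{i^2j^2(i+j)^2},
\qquad
\kappa_6:=\frac{2^{5/2}}{3^{7/4}\pi^{3/2}}\Bigl(\zeta(3)+\frac{729}{4\pi^2}S\Bigr)\approx1.5 .
\end{equation}

\begin{theorem}\label{t:Main}
Let $K$ range over the convex polyhedra with at most $N$ faces. As $N\to\infty$,
\begin{equation}\label{e:Main}
\sup_K\frac{\bar\mu(K)}{\bar\mu(B)}=1-\frac{\kappa_6+o(1)}{(\mu_*-2)\,N^{3/2}},
\qquad
\inf_K\frac{\bar\lambda(K)}{\bar\lambda(B)}=1+\frac{\kappa_6+o(1)}{N^{3/2}}.
\end{equation}
Suppose that $K_N$ belongs to this class, has volume $|B|$, and attains either extremum up to $o(N^{-3/2})$. Then, for every $\delta>0$, $K_N$ has $N-o(N)$ hexagonal faces which, magnified by $\sqrt{N/4\pi}$, lie within Hausdorff distance $\delta$ of a regular hexagon of unit area.
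\end{theorem}

\begin{theorem}\label{t:Vertices}
For convex polyhedra with at most $N$ vertices, \eqref{e:Main} holds with $\kappa_6$ replaced by
\[
\kappa_3:=\frac{2^{5/2}\,\zeta(3)}{3^{1/4}\pi^{3/2}}\approx0.93 .
\]
Let $K_N$ be asymptotically optimal in this class, with volume $|B|$, and triangulate its faces without new vertices. Then, for every $\delta>0$, there are $2N-o(N)$ triangles which, magnified by $\sqrt{N/2\pi}$, lie within distance $\delta$ of an equilateral triangle of unit area.
\end{theorem}

The closest earlier results concern surface area at fixed volume. There the sharp asymptotics go back to Fejes T\'oth~\cite{FT}, and Gruber~\cite{Gruber} proved that the faces become regular hexagons. That deficit has order $N^{-1}$ and is a sum of moments of the faces. The eigenvalue deficits are smaller and nonlocal, so Fejes T\'oth's moment theorem does not apply to them. Our theorems are asymptotic: they do not identify the optimizer for any fixed $N$.

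\subsection*{Outline of the paper}
Section~\ref{s:Param} describes a polyhedron by its radial function and subdivides its faces into triangles. Section~\ref{s:Second} reduces both eigenvalues to one $H^{1/2}$ energy. Expansions of this kind are familiar from stability theory~\cite{Fuglede,BDV} and are the starting point of~\cite{CGHL}; we prove the version for Lipschitz perturbations that we need. Section~\ref{s:Cell} studies the energy of the regular tilings. Section~\ref{s:Lower} proves that no polyhedron does better, and Section~\ref{s:Upper} constructs polyhedra that do as well. The lower bound combines Thomson's principle~\cite{PS} with piecewise affine transplantation. In the plane, trial functions are transplanted to centroid fans in~\cite{LX,WangN}.

\subsection*{Numerical input}
The proof is not computer-assisted. It needs the values of two series to about one percent, and these are bounded by hand in Appendix~\ref{app}.

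\section{Parameterization of polyhedra}\label{s:Param}

\subsection*{Parameterization}
Let $K\subset\R^3$ be a convex body. After a translation and a dilation, its centroid is the origin and
\[
K=\{r\omega\colon \omega\in S^2,\ 0\le r\le e^{f(\omega)}\},\qquad \int_{S^2}f=0 .
\]
Put $\eta:=\|\nabla f\|_\infty$, so that $\|f\|_\infty\le\pi\eta$. Since $|\nabla f(\omega)|$ is the tangent of the angle between $\omega$ and the normal to $\partial K$,
\begin{equation}\label{e:eta}
r_1B\subset K\subset r_2B\quad\Longrightarrow\quad \eta^2\le r_2^2/r_1^2-1 .
\end{equation}
Let $f_\ell$ be the component of $f$ in the spherical harmonics of degree $\ell$. Our auxiliary functional is
\[
\D(f):=\sum_{\ell\ge1}\ell\,\|f_\ell\|_2^2=\min\Bigl\{\int_B|\nabla G|^2\colon G|_{S^2}=f\Bigr\}.
\]
It is the square of a seminorm, and $\D(h)\le\|h\|_2\|\nabla h\|_2$ for every $h\in H^1(S^2)$. In particular,
\[
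\|f\|_2^2\le\D(f)\le C\eta^2 .
\]
Throughout, $c$, $C$ and the constants in $O(\cdot)$ are absolute.

\subsection*{Reduction to a neighborhood of the ball}
Define the deficits
\[
\dft_\mu(K):=2\pi(\mu_*-2)\Bigl(1-\frac{\bar\mu(K)}{\bar\mu(B)}\Bigr),
\qquad
\dft_\lambda(K):=2\pi\Bigl(\frac{\bar\lambda(K)}{\bar\lambda(B)}-1\Bigr),
\]
and write $\dft$ for either of them.

\begin{lemma}\label{l:near}
If $\dft(K)\to0$ along a sequence of convex bodies, then $\eta\to0$.
\end{lemma}

\begin{proof}
Each deficit is at least $c\,(\inf|K\triangle B'|/|K|)^2$, where $B'$ ranges over the balls of volume $|K|$; see~\cite{BP} for $\mu_1$ and~\cite{BDV} for $\lambda_1$. So, up to similarities, the bodies converge to $B$ in measure. Being convex, they converge in the Hausdorff metric, and so their centroids tend to the center of $B$. Now apply \eqref{e:eta}.
\end{proof}

\subsection*{Cells and flags}
Given $\eps>0$ and $\nu\in S^2$, we use the coordinates
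\begin{equation}\label{e:chart}
\nu^\perp\times(0,\infty)\ni(x,z)\longmapsto e^{-\eps z}\,\frac{\nu+\eps x}{|\nu+\eps x|}\in B .
\end{equation}
If $\eps|x|\le\delta\le1$ on a set $P\subset\nu^\perp$, the metric of $S^2$ is $(1+O(\delta))\eps^2dx^2$ there. Hence the Dirichlet integral of a function $G$ over the image of $P\times(0,\infty)$ equals
\begin{equation}\label{e:flat}
(1+O(\delta))\,\eps\int_{P\times(0,\infty)}e^{-\eps z}\,|\nabla_{x,z}G|^2\,dx\,dz .
\end{equation}

We prove the two theorems together. For Theorem~\ref{t:Main} let $p=6$, and let the \emph{pieces} of $\partial K$ be its faces. For Theorem~\ref{t:Vertices} let $p=3$, and let the pieces be the triangles of a triangulation of the faces without new vertices. Put $n:=6N/p$. By Euler's formula there are at most $n$ pieces, and their numbers of sides add up to at most $pn$.

Take $\eps:=\sqrt{4\pi/n}$. If a piece has outer normal $\nu$ and its plane has distance $h$ from the origin, its \emph{cell} $P$ is the set of $x\in\nu^\perp$ for which $h(\nu+\eps x)$ lies in the piece. The cell is similar to the piece, and $\eps|x|\le\eta$ on it. In the coordinates \eqref{e:chart},
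\begin{equation}\label{e:parab}
f=\eps^2\varphi,\qquad \varphi(x)=\frac{\log h}{\eps^2}+\frac{\log(1+\eps^2|x|^2)}{2\eps^2},\qquad D^2\varphi=I+O(\eta)\ \text{ on }P .
\end{equation}
The cells have total area $\alpha n$, where $\alpha=1+O(\eta)$.

A \emph{flag} of $P$ is a triangle whose vertices are the centroid $x_P$ of $P$, the midpoint of a side, and an endpoint of that side. The \emph{reference triangle} $T_*$ is a flag of the regular $p$-gon of unit area. It has vertices $(0,0)$, $(a,0)$, $(a,a\tan\frac\pi p)$, area $\frac1{2p}$, and hypotenuse $R:=a/\cos\frac\pi p$. Matching the vertices in order, each flag $T$ of $P$ is
\[
T=x_P+AT_*,\qquad A=[\,v_1\mid v_2\,],\qquad |\det A|=2p\,|T| .
\]
We write $|A|^2=|v_1|^2+|v_2|^2$. The two flags on a side have equal areas, equal $v_1$ and opposite $v_2$, and their union has centroid $x_P+\frac23av_1$. Therefore
\begin{equation}\label{e:cancel}
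\sum_{T\subset P}|T|\,A=0,\qquad \sum_{T\subset P}|T|\,v_1\cdot v_2=0 .
\end{equation}

\section{Second-order approximation and strategy of proof}\label{s:Second}

\begin{proposition}\label{p:Second}
Let $K$ be a convex body with $\eta$ sufficiently small.
\begin{enumerate}
\item[(a)] $\dft(K)\ge(1-C\eta)\,\D(f)$.
\item[(b)] If $K$ has the symmetries of a cube, then $\dft(K)\le(1+C\eta)\,\D(f)+C\|f\|_2^2$.
\end{enumerate}
\end{proposition}

\subsection*{Preliminaries}
Write $\D=\D(f)$. Let $k=\pi$ in the Dirichlet case and $k=k_*:=\sqrt{\mu_*}$ in the Neumann case, and put
\[
\mathfrak a_\Omega(v,w):=\int_\Omega\bigl(\nabla v\cdot\nabla w-k^2vw\bigr).
\]
For $w\in H^1(K)$ let $\tilde w(r\omega):=w(re^{f(\omega)}\omega)$, and let $\|\cdot\|$ be the norm of $H^1(B)$. This change of variables has differential $I+O(\eta)$, so
\begin{equation}\label{e:pull}
\mathfrak a_K(v,w)=\mathfrak a_B(\tilde v,\tilde w)+O(\eta)\|\tilde v\|\,\|\tilde w\| .
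\end{equation}
A fixed smooth function $\chi$ with $\chi(0)=\chi'(0)=0$ is $O(\eta)$-Lipschitz on the range of $f$. The double-integral form of the $H^{1/2}$ norm therefore gives
\begin{equation}\label{e:comp}
\|\chi(f)\|_{H^{1/2}(S^2)}=O(\eta\sqrt\D).
\end{equation}
From $|K|=\frac13\int e^{3f}$ and the centroid condition $\int e^{4f}\omega=0$ we get
\begin{equation}\label{e:vol}
\Bigl(\frac{|K|}{|B|}\Bigr)^{2/3}=1+\frac3{4\pi}\|f\|_2^2+O(\eta\D),\qquad \|f_1\|_2^2=O(\eta\D).
\end{equation}

On harmonics of degree $\ell$, the Dirichlet-to-Neumann map of $\Delta+k^2$ in $B$ is multiplication by $\Lambda_\ell=kj_\ell'(k)/j_\ell(k)$, where $j_\ell$ is the spherical Bessel function. For $\ell\ge1$,
\[
\Lambda_\ell=\min_{\psi(1)=1}\int_0^1\bigl(r^2\psi'^2+(\ell(\ell+1)-k^2r^2)\psi^2\bigr)\,dr
\]
increases with $\ell$. The Bessel recurrences give $(\ell-\Lambda_\ell)(\Lambda_{\ell+1}+\ell+2)=k^2$. For $k=\pi$ we have $\Lambda_1=-2$ and $\Lambda_2=\frac{\pi^2}3-3>0$. For $k=k_*$ we have $\Lambda_0=-\frac{\mu_*}2$, $\Lambda_1=0$ and $\Lambda_2=\mu_*-3>0$. In both cases $0<\ell-\Lambda_\ell<\frac{\pi^2}5<2$ for $\ell\ge3$, and so
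\begin{equation}\label{e:DtN}
\ell-2<\Lambda_\ell<\ell\qquad(\ell\ge2).
\end{equation}

\subsection*{The Dirichlet eigenvalue}
The function $u:=\sin(\pi r)/(\pi r)$ solves $\Delta u+\pi^2u=0$ in all of $\R^3$, and $u'(1)=-1$, $u''(1)=2$, $\int_Bu^2=\frac2\pi$. Integrating along rays and expanding in $f$,
\[
\mathfrak a_K(u,u)=\int_{S^2}(r^2uu')\big|_{r=e^f}=-\tfrac12\|f\|_2^2+O(\eta\D).
\]
Let $W$ solve the same equation in $B$, with trace $-f$ and no radial component. Then $\|W\|=O(\sqrt\D)$ and $\mathfrak a_B(W,W)=\sum_{\ell\ge1}\Lambda_\ell\|f_\ell\|_2^2$. By \eqref{e:comp} there is $W'\in H^1(B)$ with trace $u(e^f)$ and $\|W'-W\|=O(\eta\sqrt\D)$.

The function $\tilde u-W'$ lies in $H^1_0(B)$ and is $O(\eta)$-close to $u$. So $H^1_0(K)$ consists of the functions
\[
v=tu-w,\qquad \tilde w=tW'+Y,\qquad t\in\R,\quad Y\in H^1_0(B),\quad \int_BYu=0 .
\]
We have $\mathfrak a_K(u,v)=0$ and $\mathfrak a_B(W,Y)=0$. With $M:=\sum_{\ell\ge1}(\Lambda_\ell+\frac12)\|f_\ell\|_2^2$, it follows from \eqref{e:pull} that
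\begin{align*}
\mathfrak a_K(v,v)&=\mathfrak a_K(w,w)-t^2\mathfrak a_K(u,u)=Mt^2+\mathfrak a_B(Y,Y)+O(\eta)(\D t^2+\|Y\|^2),\\
\int_Kv^2&=\tfrac2\pi t^2+O(\eta t^2+\|Y\|^2).
\end{align*}
Here $M=O(\D)=O(\eta^2)$, and $\mathfrak a_B(Y,Y)\ge c\|Y\|^2$ by the spectral gap of the ball. Hence $\mathfrak a_K(v,v)\ge(\frac\pi2M-C\eta\D)\int_Kv^2$ for all $v$, while $Y=0$ gives the matching upper bound. Thus $\lambda_1(K)=\pi^2+\frac\pi2M+O(\eta\D)$. By \eqref{e:vol},
\begin{equation}\label{e:defD}
\dft_\lambda(K)=\sum_{\ell\ge2}(\Lambda_\ell+2)\|f_\ell\|_2^2+O(\eta\D).
\end{equation}

\subsection*{The Neumann eigenvalue}
Let $m:=\mu_*-2$ and $g(r):=j_1(k_*r)/j_1(k_*)$. Then $g(1)=1$, $g'(1)=0$, $g''(1)=-m$, and $\int_Bg^2=2\pi m/\mu_*$. For $\xi\in\R^3$ put $\omega_\xi:=\omega\cdot\xi$ and $U_\xi:=g(r)\omega_\xi$, which solves $\Delta U+\mu_*U=0$ in $\R^3$. A subscript $i$ means that $\xi$ is the $i$th coordinate vector. As before,
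\begin{equation}\label{e:UU}
\sum_{i=1}^3\mathfrak a_K(U_i,U_i)=\int_{S^2}(r^2gg')\big|_{r=e^f}=\bigl(1-\tfrac32\mu_*\bigr)\|f\|_2^2+O(\eta\D).
\end{equation}
With $\rho=e^f$, Green's formula gives
\[
\mathfrak a_K(U_\xi,w)=\int_{S^2}\bigl(\rho^2g'(\rho)\,\omega_\xi-g(\rho)\nabla\rho\cdot\nabla\omega_\xi\bigr)\tilde w .
\]
We have $\rho^2g'(\rho)=-mf+\chi_1(f)$ and $g(\rho)\nabla\rho=\nabla(f+\chi_2(f))$, with $\chi_1,\chi_2$ as in \eqref{e:comp}. Smooth vector fields map $H^{1/2}$ to $H^{-1/2}$, so
\begin{equation}\label{e:flux}
\mathfrak a_K(U_\xi,w)=\int_{S^2}b_\xi\tilde w+O(\eta\sqrt\D)\,|\xi|\,\|\tilde w\|,\qquad b_\xi:=-mf\omega_\xi-\nabla f\cdot\nabla\omega_\xi .
\end{equation}

Let $W_\xi$ solve $\Delta W+\mu_*W=0$ in $B$, with normal derivative $(b_\xi)_1-b_\xi$ and no component of degree one. Then $\|W_\xi\|=O(|\xi|\sqrt\D)$. Put
\[
M_\xi:=\mathfrak a_K(U_\xi,U_\xi)-\mathfrak a_B(W_\xi,W_\xi),\qquad M:=M_1+M_2+M_3=O(\D).
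\]
The space $H^1(K)$ consists of the functions $v=U_\xi+w$ with $\tilde w=W_\xi+Y$, where $Y$ is orthogonal in $L^2(B)$ to $U_1,U_2,U_3$. By \eqref{e:pull} and \eqref{e:flux},
\begin{align}
\mathfrak a_K(v,v)&=M_\xi+2\int_{S^2}(b_\xi)_1Y+\mathfrak a_B(Y,Y)+O(\eta)(\D|\xi|^2+\|Y\|^2),\label{e:N1}\\
\int_Kv&=-\mu_*^{-1}\mathfrak a_K(v,1)=\int_BY+O(\eta)(\sqrt\D\,|\xi|+\|Y\|),\label{e:N2}\\
\int_Kv^2&=\frac{2\pi m}{3\mu_*}|\xi|^2+O(\eta|\xi|^2+\|Y\|^2).\label{e:N3}
\end{align}
Take $Y=0$ and the three coordinate vectors, subtract the mean from each $v$, and add the three Rayleigh inequalities. This gives
\begin{equation}\label{e:Nupper}
\frac{\mu_1(K)}{\mu_*}\le1+\frac M{2\pi m}+O(\eta\D).
\end{equation}

To compute $M$, suppose first that $f$ has degree $\ell$. Then $f\omega_i=h_i^++h_i^-$, with $h_i^\pm$ of degree $\ell\pm1$. Applying the spherical Laplacian to this product gives $\nabla f\cdot\nabla\omega_i=-\ell h_i^++(\ell+1)h_i^-$. Since $\sum\omega_i^2=1$ and $\sum\omega_i\nabla\omega_i=0$, we find
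\[
\sum_i\|h_i^+\|_2^2=\frac{\ell+1}{2\ell+1}\|f\|_2^2,\qquad \sum_i\|h_i^-\|_2^2=\frac{\ell}{2\ell+1}\|f\|_2^2 .
\]
The quadratic form
\[
f\longmapsto\sum_i\mathfrak a_B(W_i,W_i)=\sum_i\sum_{j\ne1}\Lambda_j^{-1}\|(b_i)_j\|_2^2
\]
is rotation invariant, so different degrees of $f$ do not interact in it. Combining this with \eqref{e:vol}, \eqref{e:UU} and \eqref{e:Nupper},
\begin{equation}\label{e:defN}
\dft_\mu(K)\ge\sum_{\ell\ge2}q_\ell\|f_\ell\|_2^2+O(\eta\D),\qquad
q_\ell:=2+\frac{(\ell+1)(\ell-m)^2}{(2\ell+1)\Lambda_{\ell+1}}+\frac{\ell(\ell+1+m)^2}{(2\ell+1)\Lambda_{\ell-1}},
\end{equation}
where the last fraction is omitted for $\ell=2$.

Now let $K$ have the symmetries of a cube. Then $f_2=0$, so $(b_\xi)_1=0$, and $M_\xi=\frac13M|\xi|^2$. The spectral gap of the ball gives $\mathfrak a_B(Y,Y)\ge c\|Y\|^2-C(\int_BY)^2$. If $\int_Kv=0$, then \eqref{e:N1} and \eqref{e:N2} yield
\[
\mathfrak a_K(v,v)\ge\bigl(\tfrac13M-C\eta\D\bigr)|\xi|^2+\tfrac c2\|Y\|^2 .
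\]
Together with \eqref{e:N3}, this shows that \eqref{e:Nupper} and \eqref{e:defN} are equalities for such $K$.

\begin{proof}[Proof of Proposition~\ref{p:Second}]
By \eqref{e:DtN}, $\ell<\Lambda_\ell+2<\ell+2$ and $q_\ell=\ell+O(1)$. Also $q_2\ge2$, and for $\ell\ge3$,
\[
q_\ell\ge\frac{(\ell-m)^2+(\ell+1+m)^2}{2\ell+1}\ge\frac{2\ell+1}2>\ell .
\]
Both parts now follow from \eqref{e:defD}, \eqref{e:defN} and the bound on $f_1$ in \eqref{e:vol}.
\end{proof}

\subsection*{Proof strategy for Theorems~\ref{t:Main} and~\ref{t:Vertices}}
It remains to minimize $\D(f)$ over nearly spherical polyhedra.
\begin{itemize}
\item \textbf{Step (I) (lower bound).} If $\eta\to0$, then $\D(f)\ge(2\pi\kappa_p-o(1))N^{-3/2}$, and asymptotic equality forces most cells to be nearly regular (Theorem~\ref{t:Lower}).
\item \textbf{Step (II) (construction).} This value is approached by polyhedra with the symmetries of a cube and $\|f\|_\infty=O(N^{-1})$ (Theorem~\ref{t:Upper}).
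\end{itemize}

\section{Properties of the energy on the reference triangle}\label{s:Cell}

\subsection{The reference field}
Let $\av{\cdot}$ denote $|T_*|^{-1}$ times the integral over $T_*$, or over the prism $T_*\times(0,\infty)$ if the integrand depends on $z$. Let $\psi_j$ be the nonconstant Neumann eigenfunctions of $T_*$, with eigenvalues $k_1^2\le k_2^2\le\cdots$ and $\av{\psi_i\psi_j}=\delta_{ij}$. Define
\[
\phi:=\tfrac12|y|^2-\tfrac12\av{|y|^2}=\sum_jc_j\psi_j,\qquad
H_*:=\sum_jc_je^{-k_jz}\psi_j,\qquad
Z:=\sum_j\frac{c_j}{k_j}\nabla\psi_j,\qquad
E_p:=\sum_jk_jc_j^2 .
\]
By orthogonality,
\begin{equation}\label{e:equi}
\av{|\nabla_yH_*|^2}=\av{(\partial_zH_*)^2}=\tfrac12E_p,\qquad \av{y\cdot Z}=E_p,\qquad \av{|Z|^2}=\av{\phi^2}.
\end{equation}
So there is a number $\theta$ such that
\begin{equation}\label{e:theta}
2\av{y_1Z_1}-\av{(\partial_1H_*)^2}=\tfrac32E_p(1-\theta),\qquad
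2\av{y_2Z_2}-\av{(\partial_2H_*)^2}=\tfrac32E_p\,\theta .
\end{equation}

Reflections in the sides of $T_*$ generate the tiling by regular $p$-gons. They extend $\phi$ to a periodic function, and $H_*$ to its harmonic extension, whose energy per unit area is $E_p$. In Appendix~\ref{app} we compute the Fourier series of $\phi$ and obtain
\begin{equation}\label{e:values}
(4\pi)^{5/2}E_p\,n^{-3/2}=2\pi\kappa_pN^{-3/2}\quad(p=3,6),\qquad 0.0698<E_6/R^3<0.0715 .
\end{equation}

\subsection{Transplantation}

\begin{lemma}\label{l:trans}
Let $T=x_0+AT_*$ with $A$ invertible. Let $H$ be a bounded function on $T\times(0,\infty)$ with $\nabla H\in L^2$, whose trace $\varphi$ at $z=0$ is Lipschitz. For $0\le\eps\le k_1$,
\[
\frac1{|T|}\int_{T\times(0,\infty)}e^{-\eps z}|\nabla H|^2\ \ge\ 2\av{\nabla\varphi(x_0+Ay)\cdot AZ}-\av{|A\nabla_yH_*|^2}-\tfrac12E_p-C\eps(1+|A|^2).
\]
\end{lemma}

\begin{proof}
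Define the field $X(x_0+Ay,z):=(A\nabla_yH_*,\partial_zH_*)(y,z)$, and integrate the inequality
\[
e^{-\eps z}|\nabla H|^2\ge2\nabla H\cdot X-e^{\eps z}|X|^2 .
\]
Put $G(y,z):=H(x_0+Ay,z)$, and let $G_j(z)$ be the coefficient of $\psi_j$ in $G(\cdot,z)$. Then $\nabla H\cdot X=\nabla G\cdot\nabla H_*$, and
\[
\av{\nabla G\cdot\nabla H_*}=\sum_jc_j\int_0^\infty(k_j^2G_j-k_jG_j')e^{-k_jz}\,dz=\sum_jk_jc_jG_j(0)=\av{\nabla_yG(\cdot,0)\cdot Z}.
\]
This gives the first term. The others come from \eqref{e:equi} and the bound $\av{(e^{\eps z}-1)|\nabla H_*|^2}\le C\eps$.
\end{proof}

\subsection{The weight of the hexagon}
For $p=6$ we need to locate $\theta$ between $\frac12$ and
\[
\theta_0:=\frac6\pi\int_0^{\pi/6}\sin^2\beta\,d\beta=\frac12-\frac{3\sqrt3}{4\pi}<0.0866 .
\]

\begin{proposition}\label{p:theta}
For $p=6$ we have $\theta_0<\theta<\frac12$.
\end{proposition}

\begin{proof}
Direct integration gives $\av{y_2^2}=\frac1{24}R^2$, $\av{|y|^2}=\frac5{12}R^2$ and $\av{|y|^4}=\frac7{30}R^4$, so that $\av{\phi^2}=\frac{43}{2880}R^4$. By \eqref{e:equi}, \eqref{e:theta} and \eqref{e:values},
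\[
\tfrac32E_6\theta\le2\av{y_2^2}^{1/2}\av{\phi^2}^{1/2}<0.05R^3<\tfrac34E_6 .
\]

For the lower bound we compare with a disk. Let $j_{1,i}$ be the positive zeros of $J_1$. The nonconstant radial Neumann eigenfunctions $\chi_i$ of the unit disk have frequencies $j_{1,i}$. Normalized in $L^2(r\,dr)$, they satisfy $\chi_i(1)^2=2$ and $\int_0^1\frac12r^2\chi_i\,r\,dr=\chi_i(1)/j_{1,i}^2$. Expanding in them and rescaling, we see that any $G(r,z)$ with $G(r,0)=\frac12r^2+\mathrm{const}$ satisfies
\begin{equation}\label{e:disk}
\int_0^\infty\!\!\int_0^L(G_r^2+G_z^2)\,r\,dr\,dz\ge2\Sigma L^5,\qquad \Sigma:=\sum_{i\ge1}j_{1,i}^{-3}.
\end{equation}

Let $0<t<1$ and $A=\operatorname{diag}(1,t)$. Split $T_*$ into $AT_*$ and the sector $\beta_t<\beta<\frac\pi6$, where $\beta$ is the polar angle and $\tan\beta_t=t\tan\frac\pi6$. On $AT_*$ apply Lemma~\ref{l:trans} to $H=H_*$, with $\eps=0$. On almost every ray of the sector apply \eqref{e:disk}. Using \eqref{e:theta}, we get
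\[
|T_*|E_6\ \ge\ t\,|T_*|E_6\bigl(1-\tfrac32\theta(1-t^2)\bigr)+2\Sigma\int_{\beta_t}^{\pi/6}\Bigl(\frac a{\cos\beta}\Bigr)^5d\beta .
\]
Equality holds at $t=1$, so the derivative of the right side there is nonnegative. At $t=1$ we have $d\beta_t/dt=\sin\frac\pi6\cos\frac\pi6=2|T_*|/R^2$. Hence
\[
E_6(1+3\theta)\ge4\Sigma R^3 .
\]
Appendix~\ref{app} shows that $4\Sigma>0.0903$. So $1+3\theta>0.0903/0.0715>1.262$, and $\theta>0.087>\theta_0$.
\end{proof}

\section{The regular tilings give a lower bound}\label{s:Lower}

We now carry out Step~(I). Sums in this section run over all flags of all cells, so $\sum|T|=\alpha n$. Put
\[
\sigma_i:=\frac1{\alpha n}\sum|T|\,|v_i|^2\quad(i=1,2),\qquad \sigma:=\frac{\sigma_1+\sigma_2}2 .
\]
There are at most $2pn$ flags. Add null flags, with $A=0$ and $|T|=0$, to bring their number to exactly $2pn$. Then $J:=|\det A|$ has mean $\alpha$, and
\begin{equation}\label{e:variance}
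\alpha(\sigma-\alpha)=\frac1{2pn}\sum\Bigl[J\bigl(\tfrac12|A|^2-J\bigr)+(J-\alpha)^2\Bigr].
\end{equation}
The quantity $|A|^2-2J$ is the squared difference of the singular values of $A$. In particular, $\sigma\ge\alpha$.

\begin{lemma}\label{l:flags}
There is an absolute constant $s>0$ such that $(1-\theta)\sigma_1+\theta\sigma_2\ge\alpha+s(\sigma-\alpha)$.
\end{lemma}

\begin{proof}
If $p=3$, each cell is an affine image of the equilateral triangle. Its six flags therefore have $A=A_0O$, where $O$ runs through the dihedral group. The means of $|v_1|^2$ and of $|v_2|^2$ over these flags both equal $\frac12|A_0|^2$. So $\sigma_1=\sigma_2$, and we take $s=1$.

Let $p=6$. Write $u_\beta=(\cos\beta,\sin\beta)$, and put
\[
Q_T:=\frac6\pi\int_0^{\pi/6}|Au_\beta|^2\,d\beta=(1-\theta_0)|v_1|^2+\theta_0|v_2|^2+\frac3{2\pi}\,v_1\cdot v_2 .
\]
By Jensen's inequality, the angle of a non-null flag $T$ at the centroid of its cell is
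\[
\int_0^{\pi/6}\frac{J\,d\beta}{|Au_\beta|^2}\ \ge\ \frac{\pi J}{6Q_T}=\frac{2\pi|T|}{Q_T}.
\]
These angles add up to $2\pi$ in each cell, so the sum of $|T|/Q_T$ over the non-null flags is at most $n$. The Cauchy--Schwarz inequality gives $(\alpha n)^2\le n\sum|T|Q_T$. By \eqref{e:cancel}, this says that
\[
(1-\theta_0)\sigma_1+\theta_0\sigma_2\ge\alpha .
\]
By Proposition~\ref{p:theta}, $\theta=(1-s)\theta_0+\frac s2$ for some $s\in(0,1)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{t:Lower}
Let $K_N$ be admissible polyhedra with $N\to\infty$ and $\eta\to0$. Then
\[
\liminf N^{3/2}\D(f)\ge2\pi\kappa_p .
\]
If $N^{3/2}\D(f)\to2\pi\kappa_p$, then for every $\delta>0$ there are $n-o(n)$ cells which have $p$ sides and lie within distance $\delta$ of a regular $p$-gon of unit area.
\end{theorem}

\begin{proof}
Let $\eps^2H$ be the harmonic extension of $f$ to $B$. The cones over the pieces partition $B$, so by \eqref{e:flat},
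\[
\D(f)\ge(1-C\eta)\,\eps^5\sum\int_{T\times(0,\infty)}e^{-\eps z}|\nabla H|^2 .
\]
The function $H$ is bounded, and it is smooth at the origin of $B$, so Lemma~\ref{l:trans} applies on each non-null flag. By \eqref{e:parab},
\[
\nabla\varphi(x_P+Ay)=\nabla\varphi(x_P)+Ay+O(\eta|A|).
\]
When we sum over the flags of a cell, \eqref{e:cancel} removes the terms containing $\nabla\varphi(x_P)$ and those containing $v_1\cdot v_2$. The coefficients of $|v_1|^2$ and $|v_2|^2$ are given by \eqref{e:theta}. Hence
\[
\D(f)\ge(1-C\eta)\,\eps^5\alpha n\,E_p\Bigl[\tfrac32\bigl((1-\theta)\sigma_1+\theta\sigma_2\bigr)-\tfrac12-C(\eta+\eps)(1+\sigma)\Bigr].
\]
Now use Lemma~\ref{l:flags}, together with $\sigma\ge\alpha=1+O(\eta)$ and $\eps^2n=4\pi$. For small $\eta+\eps$ we obtain
\[
\D(f)\ge(4\pi)^{5/2}E_p\,n^{-3/2}\bigl[1+s(\sigma-\alpha)-C(\eta+\eps)\bigr].
\]
By \eqref{e:values}, this proves the first assertion.

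In the case of asymptotic equality, $\sigma-\alpha\to0$. Fix a small $\delta'>0$, and call a flag \emph{good} if $A$ is within $\delta'$ of an orthogonal matrix. By \eqref{e:variance}, all but $o(n)$ of the $2pn$ flags are good. A good flag has angle $\frac\pi p+O(\delta')$ at the centroid. So a cell contains at most $2p$ good flags, and there are $n-o(n)$ cells. All but $o(n)$ of these contain only good flags. Such a cell has exactly $2p$ flags, and lies within $O(\delta')$ of a regular $p$-gon of unit area.
\end{proof}

\section{The lower bound is sharp}\label{s:Upper}

For Step~(II) we cover most of the sphere by small patches of the regular tiling.

\begin{theorem}\label{t:Upper}
For every small $\delta>0$ there are admissible polyhedra $K_N$ with the symmetries of a cube such that, for large $N$,
\[
\|f\|_\infty\le CN^{-1},\qquad \eta\le CN^{-1/2},\qquad N^{3/2}\D(f)\le2\pi\kappa_p+C\delta^{1/4}.
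\]
\end{theorem}

\begin{proof}
\emph{The planar model.} Let $L$ be the set of centers of the tiles if $p=6$, and the set of their vertices if $p=3$. It has $N/n$ points per unit area. Up to an additive constant, the periodic function $\phi$ equals
\begin{equation}\label{e:planar}
\phi_0(x)=\tfrac12\dist(x,L)^2\quad(p=6),\qquad
\phi_0(x)=-\tfrac14\min\sum_{i,j}t_it_j|x_i-x_j|^2\quad(p=3),
\end{equation}
where the minimum is over the convex combinations $x=\sum t_ix_i$ of points of $L$. To check the second formula, let $x_0$ be the center of a tile containing $x$. Then
\[
\tfrac12\sum_{i,j}t_it_j|x_i-x_j|^2=\sum_it_i|x_i-x_0|^2-|x-x_0|^2\ge R^2-|x-x_0|^2,
\]
with equality when the $x_i$ are the vertices of that tile.

\emph{The polyhedra.} Let $\Gamma$ be the symmetry group of a cube. In the interior of a fundamental domain of $\Gamma$ on $S^2$, choose finitely many disjoint closed caps of radius at most $\delta$ whose $\Gamma$-images leave uncovered an area less than $\delta$. In each cap take the points that correspond to $L$ in the chart \eqref{e:chart} centered there. Add a maximal $\eps$-separated subset of the uncovered region, and let $\{\omega_i\}$ be the $\Gamma$-orbit of all these points.

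For $\eps$ small in terms of $\delta$, every point of $S^2$ is within $C\eps$ of some $\omega_i$. The number of the $\omega_i$ is at most $(1+C_0\delta)\,4\pi\eps^{-2}N/n$, with $C_0$ absolute. In this proof we take $\eps^2:=(1+C_0\delta)\,4\pi/n$, so that there are at most $N$ points. Put
\[
K_N:=\bigcap_i\{y\colon y\cdot\omega_i\le1\}\quad(p=6),\qquad K_N:=\operatorname{conv}\{\omega_i\}\quad(p=3).
\]
The radial function $\rho$ of $K_N$ is $1+O(\eps^2)$, and $f$ is $\log\rho$ minus its mean. This and \eqref{e:eta} give the first two bounds.

\emph{Comparison with the model.} For $p=6$ we have $\log\rho(\omega)=\frac12\min_i|\omega-\omega_i|^2+O(\eps^4)$. For $p=3$, the identity $1-|\sum t_i\omega_i|^2=\frac12\sum t_it_j|\omega_i-\omega_j|^2$ gives
\[
\log\rho(\omega)=-\tfrac14\min\sum_{i,j}t_it_j|\omega_i-\omega_j|^2+O(\eps^4),
\]
where the minimum is over the convex combinations lying on the ray through $\omega$. The faces have diameter $O(\eps)$, so only points within $C\eps$ of $\omega$ matter. Inside a cap, the chart identifies these combinations with those in \eqref{e:planar}, and changes the weights and the rescaled distances by factors $1+O(\delta)$. In both cases, therefore,
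\begin{equation}\label{e:compare}
\log\rho=\eps^2\phi_0(x)+O(\delta\eps^2)
\end{equation}
on any fixed compact subset of an open cap, once $\eps$ is small.

Fix a smooth function $0\le\chi\le1$, supported in the open caps and their $\Gamma$-images, and equal to $1$ outside a set of area $2\delta$. Let $\hat f:=\eps^2\chi\,\phi(x)$, using the chart of each cap. We extend $\hat f$ to $B$ by $\eps^2\chi\,H_*(x,z)$. The gradient of $\chi$ with respect to $x$ tends to zero with $\eps$. So \eqref{e:flat} and periodicity give, for small $\eps$,
\[
\D(\hat f)\le(1+C\delta)\,4\pi\eps^3E_p .
\]
By \eqref{e:compare}, $f-\hat f$ differs by a constant from a function $h$ with $|h|\le C\delta\eps^2$ on $\{\chi=1\}$. Moreover $|h|\le C\eps^2$ and $|\nabla h|\le C\eps$ on all of $S^2$. Thus
\[
\D(f-\hat f)\le\|h\|_2\|\nabla h\|_2\le C\delta^{1/2}\eps^3 .
\]
The triangle inequality for $\sqrt\D$ and \eqref{e:values} finish the proof.
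\end{proof}

\begin{proof}[Completion of the proof of Theorems~\ref{t:Main} and~\ref{t:Vertices}]
Apply Proposition~\ref{p:Second}(b) to the polyhedra of Theorem~\ref{t:Upper}, for which $\|f\|_2^2=O(N^{-2})$. Letting $N\to\infty$ and then $\delta\to0$ gives
\[
\limsup_{N\to\infty}N^{3/2}\inf_K\dft(K)\le2\pi\kappa_p .
\]
Now let $K_N$ attain the infimum up to $o(N^{-3/2})$. Then $\eta\to0$ by Lemma~\ref{l:near}. Proposition~\ref{p:Second}(a) and Theorem~\ref{t:Lower} show that both $N^{3/2}\dft(K_N)$ and $N^{3/2}\D(f)$ tend to $2\pi\kappa_p$. The first limit is \eqref{e:Main}, with $\kappa_p$ as the constant. By the second limit and Theorem~\ref{t:Lower}, $n-o(n)$ cells are nearly regular. When $|K_N|=|B|$, each piece is similar to its cell with ratio $(1+O(\eta))\sqrt{4\pi/n}$, which gives the statements about the faces.
\end{proof}

\appendix
\section{Computation of the constants}\label{app}

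We prove \eqref{e:values} and the bound $4\Sigma>0.0903$. In terms of the Fourier coefficients of the periodic function $\phi$, we have $E_p=\sum_{\xi\ne0}|\xi|\,|\hat\phi(\xi)|^2$.

\subsection*{The triangular tiling}
The tiles have height $h=3^{1/4}$. Their sides form three families of parallel lines, each of which divides the plane into strips of width $h$. Let $t_j\in[-\frac h2,\frac h2]$ be the signed distance to the midline of the strip of the $j$th family. Then $\phi=\frac13(t_1^2+t_2^2+t_3^2)+\mathrm{const}$. The function $t_j^2$ has coefficients of modulus $2/|\xi|^2$ at the frequencies $|\xi|=2\pi i/h$, $i\ge1$. Hence
\[
E_3=6\cdot\frac49\Bigl(\frac h{2\pi}\Bigr)^3\zeta(3)=\frac{\zeta(3)}{3^{1/4}\pi^3}.
\]
With $n=2N$, this gives \eqref{e:values} for $p=3$.

\subsection*{The hexagonal tiling}
Let the vertices of the hexagon $P_*$ be $\pm w_1,\pm w_2,\pm w_3$, with $w_1+w_2+w_3=0$. Here $|w_j|^2=R^2=2\cdot3^{-3/2}$ and $3aR=1$. The frequencies are given by $\xi\cdot w_j=\frac{2\pi}3l_j$, where the integers $l_1,l_2,l_3$ have sum zero and are congruent modulo $3$. Then $|\xi|=4\pi|l|/(3\sqrt6\,R)$.

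Since $\Delta\phi=2$ in $P_*$ and $\partial_n\phi=a$ on $\partial P_*$, Green's formula and periodicity give, for $\xi\ne0$,
\[
\hat\phi(\xi)=\frac a{|\xi|^2}\int_{\partial P_*}\cos(\xi\cdot x)\,ds=\frac{2\gamma(l)}{3|\xi|^2},\qquad
\gamma(l):=\sum_{\mathrm{cyclic}}\cos\frac{\pi(l_1-l_2)}3\cdot\frac{\sin(\pi l_3/3)}{\pi l_3/3}.
\]
If the $l_j$ are divisible by $3$, then $\gamma(l)=0$ except at the six permutations of $(0,3i,-3i)$, $i\ge1$, where $|\gamma(l)|=1$. Otherwise each product of a cosine and a sine equals $-\sin(2\pi l_1/3)$, and
\[
|\gamma(l)|=\frac{3\sqrt3}{2\pi}\Bigl|\frac1{l_1}+\frac1{l_2}+\frac1{l_3}\Bigr|=\frac{3\sqrt3\,|l|^2}{4\pi\,|l_1l_2l_3|}.
\]
These $l$ are the cyclic permutations of $\pm(i,j,-i-j)$, with $(i,j)$ as in \eqref{e:kappa}. Summing,
\begin{equation}\label{e:E6}
E_6=\frac49\sum_{l\ne0}\frac{\gamma(l)^2}{|\xi|^3}=\frac{\sqrt3\,R^3}{8\pi^3}\Bigl(\zeta(3)+\frac{729}{4\pi^2}S\Bigr).
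\end{equation}
This is the identity in \eqref{e:values} for $p=6$.

\subsection*{Bounds for the two series}
The terms of $S$ with $i+j\le8$ add up to
\[
\frac{\sqrt3}4+\frac{\sqrt{12}}{256}+\frac{2\sqrt{21}}{400}+\frac{2\sqrt{39}}{4900}+\frac{2\sqrt{57}}{3136}+\frac{\sqrt{48}}{16384}=0.4772\ldots
\]
A term with $i+j=q$ is at most $q^{-3}(i^{-1}+j^{-1})^2\le2q^{-3}(i^{-2}+j^{-2})$. In the remaining terms, $q=11,14,\dots$ if $i\equiv1$, and $q=10,13,\dots$ if $i\equiv2$. The value of a convex function at a point is at most its mean over the interval of length $3$ centered there. So these terms add up to at most
\[
4\Bigl(1+\frac1{7.5}\Bigr)\frac1{6\cdot9.5^2}+4\Bigl(\frac14+\frac1{10.5}\Bigr)\frac1{6\cdot8.5^2}<0.0116 .
\]
Thus $0.477<S<0.489$, and \eqref{e:E6} gives $0.0698<E_6/R^3<0.0715$.

Finally, $j_{1,1}<3.832$. By Sturm's comparison theorem, consecutive zeros of $J_1$ are more than $\pi$ apart. Since $j_{1,i}-i\pi\to\frac\pi4$, it follows that $j_{1,i}<(i+\frac14)\pi$. Bounding the terms with $i\ge3$ from below by the trapezoidal rule, we get
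\[
\Sigma>3.832^{-3}+\pi^{-3}\Bigl[\bigl(\tfrac49\bigr)^3+\tfrac12\bigl(\tfrac4{13}\bigr)^3+\tfrac12\bigl(\tfrac4{13}\bigr)^2\Bigr]>0.01777+0.00482 .
\]
Hence $4\Sigma>0.0903$.

\end{document}
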